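\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\Tp}{\operatorname{Tp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
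\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Fano 3-folds of genus 12 over the integers]{The three models of prime Fano 3-folds\\ of genus 12 over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli stack of these Fano 3-folds is identified, over $\ZZ$, with explicit open substacks of nets of alternating forms, of plane quartics and of nets of quadrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mukai \cite{Muk1} found three constructions of prime Fano 3-folds of genus 12. We formulate them so that they make sense in every characteristic, and attach two invariants to each. Let $V,W,N,M$ be vector spaces of dimensions $7,4,3,3$ over a field $k$, and let $B=N^*$. Projective spaces and Grassmannians parametrize subspaces. For a triple $m$ of square matrices put
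$$[m]=\begin{pmatrix}0&m_3&-m_2\\-m_3&0&m_1\\m_2&-m_1&0\end{pmatrix}.$$

\medskip
(a) A linear map $\eta\colon\Lambda^2V\to N$ is a net of alternating forms $\eta_b$, $b\in B$. Let $\GG(\eta)\subset\GG(3,V)$ be the scheme of 3-spaces which are isotropic for all $\eta_b$. The Chow form $\Ch(\eta)$, of degree 42, vanishes iff some $\eta_b$ with $b\ne0$ has rank $\le4$ over $\bar k$. The matrix $[\eta]$ is the Gram matrix of the quadratic form
$$Q_\eta(u_1,u_2,u_3)=\eta_1(u_2,u_3)+\eta_2(u_3,u_1)+\eta_3(u_1,u_2)$$
on $V^3=\Hom(B,V)$. Its half discriminant $\Delta(\eta)=\frac12\det[\eta]$ is an integral polynomial of degree 21.

\medskip
(b) By a plane quartic we mean a linear form $f\colon S_4N\to k$, that is, a quartic in divided powers. The fourth power $b^{[4]}$ of $b\in B$ is the evaluation at $b$. Let $VPS(f,6)\subset\Hilb_6(\PP(B))$ be the scheme of those $\Gamma$ for which $f$ annihilates the quartics in the ideal of $\Gamma$. The determinant of the catalecticant $\Cat(f)\colon S_2N\times S_2N\to k$ has degree 6 in $f$. A second invariant $I_{15}(f)$, of degree 15, is written down in Definition \ref{I15}.

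\medskip
(c) A surjection $q\colon S_2W\to M$ is a net of symmetric bilinear forms $q_n$, $n\in M^*$, for short a net of quadrics. Put $V_q=\ker q$. Let $\mathbf H\subset\GG(3,S_2W)$ be the closure (over $\ZZ$) of the family of ideals of twisted cubics, and $H(q)=\mathbf H\cap\GG(3,V_q)$. The Salmon invariant $\Sal(q)$, of degree 30, vanishes iff some $q_n$ with $n\neq0$ has rank $\le2$ over $\bar k$. The Toeplitz invariant $\Tp(q)$, of degree 6, is the pfaffian of $[q]$.

\medskip
We call $\eta$, $f$ or $q$ \emph{admissible} if both of its invariants are non-zero. Up to scalars the admissible objects form affine open subschemes $R_a\subset\PP^{62}_\ZZ$, $R_b\subset\PP^{14}_\ZZ$ and $R_c\subset\PP^{29}_\ZZ$. Consider the quotient stacks
$$\cM_a=[R_a/PGL_7\times PGL_3],\quad \cM_b=[R_b/PGL_3],\quad \cM_c=[R_c/PGL_4\times PGL_3],$$
and the stack $\cM_{Fano}$ of smooth proper families of prime Fano 3-folds of genus 12 over arbitrary schemes.

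\begin{theorem}\label{main}
Each of the three constructions is an isomorphism of stacks over $\ZZ$ onto $\cM_{Fano}$:
$$\cM_a\cong\cM_b\cong\cM_c\cong\cM_{Fano}.$$
In particular, over an algebraically closed field of any characteristic, every prime Fano 3-fold of genus 12 is of the form
$$X\cong\GG(\eta)\cong VPS(f,6)\cong H(q)$$
with admissible $\eta,f,q$, each unique up to projective equivalence.

The conditions are sharp. The scheme $\GG(\eta)$, respectively $H(q)$, is a smooth 3-fold only if $\eta$, respectively $q$, is admissible. If $\det\Cat(f)\ne0$, then $VPS(f,6)$ is smooth only if $I_{15}(f)\neq0$.
\end{theorem}

In Mukai's formulation of (b), $X$ is the closure $VSP(f,6)$ of the set of presentations $f=b_1^{[4]}+\ldots+b_6^{[4]}$. This has exactly one exception.

\begin{theorem}\label{hexagons}
Let $f$ be an admissible quartic over an algebraically closed field. Then $VSP(f,6)=VPS(f,6)$, unless the characteristic is 2 and $f$ is projectively equivalent to the Klein quartic. The latter is admissible, but is not a sum of six fourth powers.
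\end{theorem}

\begin{theorem}\label{fields}
Let $X$ be a prime Fano 3-fold of genus 12 over an arbitrary field $K$. Then $\eta$ and $f$ can be chosen over $K$. The twisted cubics of model {\rm(c)} lie in a Severi--Brauer 3-fold whose Brauer class is that of the even Clifford algebra $C_0(Q_\eta)$. There is a net $q$ over $K$ with $X\cong H(q)$ if and only if this algebra splits.
\end{theorem}

Our starting point is Schreyer's paper \cite{Sch}. It relates the three models for \emph{general} $X$ in characteristic 0, and shows that the resulting birational map of moduli spaces is Scorza's. It also shows that in characteristic 0 models (a) and (b) descend to the field of definition, while (c) need not. The isomorphisms $\cM_c\to\cM_a\to\cM_b$ are given by Schreyer's constructions. In section 5 we conclude that Scorza's map is biregular on the admissible quartics, and that the Hilbert scheme of lines of every $X$ is the plane quartic $\{\det q=0\}$.

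Much is known about model (a). Its existence over algebraically closed fields was proved in full by Bayer, Kuznetsov and Macr\`\i\ \cite{BKM} in characteristic 0, and by Kanemitsu and Tanaka \cite{KaT} in positive characteristic. We use these two theorems. Kuznetsov \cite[\S5]{Kuz2} constructs (a) in families in characteristic 0, and finds a 2-torsion Brauer class in the derived category; for real forms see \cite{KS}. In characteristic 0, model (c) is tied to exceptional bundles of ranks 2 and 3 by \cite{Kuz1,Fae}, and the hypersurfaces of Toeplitz and Salmon are studied in \cite{GS,Giz}. Also in characteristic 0, Mukai has stated smoothness criteria for (b), in terms of complete quadrangles \cite{Muk1}, and for (a) \cite[Theorem 5.4]{Muk2}. The latter is discussed among the open questions of \cite{BKM}. We use neither criterion. To our knowledge, models (b) and (c) in positive and mixed characteristic, the isomorphisms of stacks over $\ZZ$, the exception in Theorem \ref{hexagons} and the formula for the Brauer class are new.

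\section{Nets of alternating forms}

Until section 6, $k$ is an algebraically closed field of arbitrary characteristic. On $\GG(3,V)$ and its subschemes, $\cU$ is the tautological subbundle and $H$ is the Pl\"ucker class.

We first make $\Ch$ and $\Sal$ precise. The triples $(\eta,b,V_3)$ with $V_3\subset\ker\eta_b$ form a vector bundle over $\PP(B)\times\GG(3,V)$, defined over $\ZZ$. Its image in the space of all $\eta$ is closed and irreducible. In characteristic 0 it is the Chow hypersurface of the variety of forms of rank $\le4$, which has codimension 3 and degree 14. So the image is the zero set of a primitive, absolutely irreducible polynomial $\Ch$ of degree $3\cdot14$. The symmetric forms of rank $\le2$ on $W$, of codimension 3 and degree 10, give $\Sal$ in the same way. Over $\CC$ a factor of $\Delta$ is invariant under $SL_7\times SL_3$, and the action of the centre shows that its degree is divisible by 21. Hence $\Delta$, which is non-zero by Example \ref{klein}, is irreducible over $\CC$. Likewise $\Tp$ is irreducible. It is non-zero modulo every prime, because for $q_1=1$ the kernel of $[q]$ is isomorphic to that of $q_2q_3-q_3q_2$, which can be invertible.

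Call $\eta$ \emph{non-degenerate} if $\Ch(\eta)\ne0$. Let $T=SN$ be the coordinate ring of $\PP(B)$. The seven $6\times6$ pfaffians of a non-degenerate $\eta$ have no common zero. By \cite{BE} they generate an ideal $I$ with resolution
\begin{equation}\label{pf}
0\leftarrow T/I\leftarrow T\leftarrow V^*\otimes T(-3)\stackrel{\eta}{\longleftarrow}V\otimes T(-4)\leftarrow T(-7)\leftarrow0,
\end{equation}
and $A=T/I$ is Gorenstein with Hilbert function $(1,3,6,3,1)$. We identify $V^*=I_3$. The pfaffians define the morphism
$$\kappa\colon\PP(B)\to\PP(V),\qquad b\mapsto\ker\eta_b,$$
whose image spans $\PP(V)$.

\begin{lemma}\label{kappa}
$I_3$ restricts onto the space of cubics on every line in $\PP(B)$. In particular $\kappa$ is a closed embedding.
\end{lemma}

\begin{proof}
Multiplication by a non-zero linear form $l$ is injective on $A_1$. By duality $lA_2=A_3$, that is, $I_3+lT_2=T_3$.
\end{proof}

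\begin{proposition}\label{smoothA}
For non-degenerate $\eta$ the scheme $\GG(\eta)$ is a local complete intersection of pure dimension 3 and degree 22. It is smooth iff $\Delta(\eta)\ne0$.
\end{proposition}

\begin{proof}
(For the first assertion compare \cite{BKM,KaT}.) Let $U=\langle u_1,u_2,u_3\rangle$ be isotropic. A non-trivial linear combination of the nine local equations of $\GG(\eta)$ has the form
$$\eta_{b_1}(u_2,u_3)+\eta_{b_2}(u_3,u_1)+\eta_{b_3}(u_1,u_2),\qquad (b_1,b_2,b_3)\neq0.$$
Its differential vanishes iff
\begin{equation}\label{sing}
\eta_{b_i}(u_j,\cdot)=\eta_{b_j}(u_i,\cdot)\quad\hbox{for all }i,j.
\end{equation}
Then the $b_i$ are a basis of $B$. Otherwise we may change the basis of $U$ so that either $b_2=b_3=0$, or $b_3=0$ and $b_1,b_2$ are independent. In the first case $u_2,u_3\in\ker\eta_{b_1}$, and in the second $\kappa(b_1)=\kappa(b_2)$. Both are impossible.

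A linear space of $3\times3$ matrices whose non-zero elements are invertible has dimension $\le1$. So all tangent spaces of $\GG(\eta)$ have dimension $\le4$. A component $Z$ of dimension $>3$ is therefore a smooth 4-dimensional connected component. Its excess bundle is a line bundle $L$, and we have just seen that $L^{-1}\to\Lambda^2\cU\otimes B$ induces $L^{-1}\otimes N\cong\Lambda^2\cU|_Z$. Thus $3L=2H$, so $H=3D$ and $L=2D$ with $D=H-L$. By the excess intersection formula \cite[6.3, 14.1]{Ful}, $Z$ contributes $L\cdot H^3=54D^4$ to the number $c_9(\Lambda^2\cU^*\otimes N)\cdot H^3=22$. This is absurd, because all connected components contribute positively. The first assertion follows.

We have $\Delta(\eta)=0$ iff the quadric $\{Q_\eta=0\}$ is singular. For a basis $b_1,b_2,b_3$ this means that there is a non-zero $u\colon B\to V$, $b_i\mapsto u_i$, with (\ref{sing}) and $Q_\eta(u)=0$. A singular point of $\GG(\eta)$ gives such a $u$. Conversely let $u$ be given. If $u(b)=0$, then $\eta_b$ annihilates the image of $u$. So if $u$ were not injective, it would have rank 1, and $\kappa$ would be constant on $\PP(\ker u)$. Hence $U=u(B)$ has dimension 3. The scalars $\eta_{b_i}(u_j,u_l)$ are symmetric in $i,j$ and alternating in $j,l$. Consequently they vanish if two indices agree, and otherwise they equal $\pm Q_\eta(u)=0$. So $U$ is isotropic, and it is a singular point by (\ref{sing}).
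\end{proof}

\begin{definition}
A smooth connected closed 3-fold $X\subset\GG(3,V)$ is \emph{of Mukai type} if $b_2(X)=1$, $-K_X\equiv H$, $H^3=22$ and $c_3(\cU^*)=2$.
\end{definition}

For general $\eta$ in characteristic 0, $\GG(\eta)$ is of Mukai type \cite{Muk1}; here $c_3(\cU^*)$ is the Schubert number $\sigma_{2,1}^3=2$ on $\GG(3,6)$. In a smooth proper family over an irreducible base the conditions pass from the generic fibre to all fibres. Hence $\GG(\eta)$ is of Mukai type whenever it is a smooth 3-fold, and then $K=-H$ by adjunction.

Since 22 is cube free, every divisor on a 3-fold of Mukai type is numerically an integral multiple of $H$. We write $c_1(\mathcal F)\equiv(\deg\mathcal F)H$. The next lemma is a version of the argument on Schubert divisors of Mukai, \cite{BKM} and \cite{KaT}.

\begin{lemma}\label{stable}
Let $X$ be of Mukai type.
\begin{enumerate}
\item Every non-zero subsheaf of $\cU$ has degree $\le-1$. So $\cU$ is stable.
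\item Three linearly independent sections of $\cU^*$ are independent at the generic point, and $h^0(\cU^*)\le7$.
\item If $V^*\to H^0(\cU^*)$ is injective, then every non-zero alternating form on $V$ for which $\cU$ is isotropic has rank 6.
\end{enumerate}
\end{lemma}

\begin{proof}
A saturated subsheaf of a trivial bundle has degree $\le0$. If the degree is 0, its Pl\"ucker coordinates are constant, and so is the subsheaf. As $c_3(\cU)\neq0$, the bundle $\cU$ contains no constant vector. This gives (1).

If $\cU\to\cO^3$ has rank $<3$, its image has degree $\ge0$ by (1). So the image lies in a proper constant subbundle, and the three sections are dependent. It follows that, for $h=h^0(\cU^*)\geq 3$, the cone over $\GG(3,h)$ meets the kernel of $\Lambda^3H^0(\cU^*)\to H^0(\cO_X(1))$ only in 0. A smooth curve section $C$ has degree 22 and genus 12. Thus
$$3(h-3)+1\le h^0(\cO_X(1))\le2+h^0(\cO_C(1))\le14,$$
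which proves (2). If $\cU$ is isotropic for $e_1\wedge e_2$ or for $e_1\wedge e_2+e_3\wedge e_4$, then $e_1\wedge e_2\wedge e_3$ vanishes on $X$. So (3) follows from (2).
\end{proof}

\begin{corollary}\label{sharpA}
$\GG(\eta)$ is a smooth 3-fold iff $\eta$ is admissible.
\end{corollary}

\begin{proof}
Let $X=\GG(\eta)$ be a smooth 3-fold. Then $\eta$ is surjective. If $X\subset\GG(3,V_6)$ for a hyperplane $V_6$, the normal bundle $\cU(1)\otimes N$ surjects onto $\cU^*$. This contradicts stability, the slopes being $2/3$ and $1/3$. So $\eta$ is non-degenerate by Lemma \ref{stable}(3). Now apply Proposition \ref{smoothA}.
\end{proof}

\section{Quartics and their apolar schemes}

All our comparisons of stacks rest on the following form of Zariski's main theorem.

\begin{lemma}\label{ZMT}
Let $\varphi\colon\mathcal X\to\mathcal Y$ be a representable separated morphism of finite type between algebraic stacks smooth over $\ZZ$, with $\mathcal X$ of pure dimension. Suppose that $\varphi$ is fully faithful on $k$-points for every algebraically closed field $k$. If $\varphi$ is surjective, or if $\mathcal Y$ has the same pure dimension as $\mathcal X$, then $\varphi$ is an open immersion.
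\end{lemma}

\begin{proof}
Let $X\to Y$ be the base change to a connected affine smooth chart of $\mathcal Y$, and assume $X\neq\emptyset$. This map is separated and injective on geometric points, so $X$ is a scheme. In either case every component of $X$ is flat over $\ZZ$ and has the dimension of $Y$. So $X$ is integral and dominates $Y$. The function field of $Y$ has characteristic 0, hence $X\to Y$ is birational. Since $Y$ is normal, it is an open immersion.
\end{proof}

Call $f$ \emph{non-degenerate} if $\det\Cat(f)\ne0$. For a family of non-degenerate nets, (\ref{pf}) is exact on fibres. So it is exact, $A$ is flat, and $T_4\to A_4$ is a family of non-degenerate quartics $f_\eta$, defined up to units. The next two propositions extend \cite[Theorem 2.6]{Sch} to arbitrary bases.

\begin{proposition}\label{ab}
The map $\eta\mapsto f_\eta$ is an isomorphism between the stacks over $\ZZ$ of non-degenerate nets and of non-degenerate quartics, both up to projective equivalence.
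\end{proposition}

\begin{proof}
Let $\eta,\eta'$ be nets over a local ring with the same quartic $f$. They have the same ideal, since $I_3=\{p\mid f(pN)=0\}$. Comparing the resolutions we get $h\in GL(V^*)$ and $g\in GL(V)$ with $h\eta=\eta'g$. Transposition gives
$$\eta\,h^tg=g^t\eta'g=g^th\,\eta.$$
So $h^tg$ preserves the line bundle $\ker\eta$ on $\PP(B)$, and acts on it by a constant $c$. Since $\kappa$ spans, $h^tg=c$, and $g^t\eta'g=c\eta$. For the same reason only scalars in $GL(V)$ preserve $\eta$ up to a unit. Thus our morphism is a monomorphism.

The apolar algebra of a non-degenerate $f$ over $k$ is Gorenstein with Hilbert function $(1,3,6,3,1)$. Its ideal contains no quadrics, so by self-duality of the resolution it has no generators of degree $>3$. By the structure theorem \cite{BE} the resolution has the form (\ref{pf}) with $\eta$ alternating. So the morphism is surjective, and Lemma \ref{ZMT} applies.
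\end{proof}

A scheme apolar to a non-degenerate quartic lies on no conic. On the open set of $\Hilb_6(\PP(B))$ of schemes lying on no conic, the graded pieces $J_d$ of the universal ideal are vector bundles, and $J$ is resolved by a $4\times3$ matrix of linear forms. The scheme $VPS(f,6)$ is defined there by $f|_{J_4}=0$, or equivalently by $J_3\subset I_3$.

\begin{proposition}\label{vps}
For every family of non-degenerate nets, $U\mapsto\Gamma_U=\kappa^{-1}\PP(U)$ is an isomorphism $\GG(\eta)\to VPS(f_\eta,6)$.
\end{proposition}

\begin{proof}
The net embeds $(V\otimes\cO)/\ker\eta$ as a subbundle of $V^*\otimes\cO(1)$. So for every rank 3 subbundle $U\subset V$ on the base, $\Gamma_U$ is the degeneracy scheme of $\eta\colon U\otimes\cO\to V^*\otimes\cO(1)$. By definition it is also the zero scheme of the cubics in $U^\perp\subset I_3$. Its fibres are finite, because four independent cubics of $I$ have no common factor by Lemma \ref{kappa}.

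If $U$ is isotropic, $\eta|_U$ is a $4\times3$ matrix $\psi\colon U\otimes\cO\to U^\perp\otimes\cO(1)$. By Hilbert--Burch, $\Gamma_U$ is flat of length 6, lies on no conic, and has $J_3=U^\perp$. Conversely let $\Gamma$ be an apolar family. The linear syzygies of $J_3$ form a rank 3 subbundle $U$ of the space $V$ of linear syzygies of $I_3$. The restriction $\eta|_U$ is the Hilbert--Burch matrix of $\Gamma$. So $\Gamma=\Gamma_U$, and $U^\perp\subset J_3$ is an equality for reasons of rank. Now $\eta(U)\subset J_3\otimes N$ says that $U$ is isotropic.
\end{proof}

\begin{example}\label{klein}
Let $t_1,t_2,t_3$ be a basis of $N$, with indices modulo 3. The Klein quartic has value 1 on the monomials $t_i^3t_{i+1}$ and 0 on all others. Its catalecticant is a permutation matrix. The cubics $e=t_1t_2t_3$, $p_i=t_it_{i+1}^2$ and $r_i=t_i^3-t_{i+1}^2t_{i+2}$ are a basis of $I_3$, and their syzygies are the rows of $\sum t_i\eta_i$, where
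$$\eta_i=e\wedge r_{i+2}+r_{i+1}\wedge p_{i+1}+p_i\wedge p_{i+2}.$$
The form $Q_\eta$ consists of 18 monomials with coefficients $\pm1$. Read as the edges of a graph on the 21 variables, they form three paths with six vertices and one triangle. A path contributes $\pm1$ to $\det[\eta]$ and the triangle contributes $\pm2$. So $\Delta(\eta)=\pm1$, and $\GG(\eta)$ is smooth over $\ZZ$. (For Fano 3-folds of genus 12 over $\ZZ$ see also \cite{IKTT}.)
\end{example}

In characteristic 0 the following is well known, see \cite{KS,KPS}.

\begin{proposition}\label{conics}
Let $X=\GG(\eta)$ be a smooth 3-fold. Then
$$Z_b=\{U\in X\mid\kappa(b)\subset U\}=\{U\in X\mid b\in\Gamma_U\}$$
is a conic, and $b\mapsto Z_b$ is a surjective closed embedding $\PP(B)\to\Hilb_{2t+1}(X)$.
\end{proposition}

\begin{proof}
For $0\ne v\in V$ let $v^\perp$ be its orthogonal for the whole net. The scheme $X_v=\{U\in X\mid v\in U\}$ is cut out of $\GG(2,v^\perp/v)$ by three linear equations. Recall that $X$ contains no surface of degree $<22$. If $v$ spans some $\kappa(b)$, then $\dim v^\perp=5$, and so $X_v=Z_b$ is a plane conic. Otherwise $\dim v^\perp=4$, and $X_v$ is a linear space of dimension $\le1$. The family $Z_b$ is flat, since its Hilbert polynomial is constant.

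A subscheme $C\subset X$ with Hilbert polynomial $2t+1$ is a plane conic, and $\chi(\cU|_C)=1$. A non-zero section of $\cU|_C$ is a vector $v$ with $C\subset X_v$. So $C=Z_b$ for some $b$. The $U\in X$ containing two given independent vectors form a linear space, which cannot contain $C$. Hence $h^0(\cU|_C)=1$ and $h^1(\cU|_C)=0$. So $C\mapsto H^0(\cU|_C)$ is a morphism $\Hilb_{2t+1}(X)\to\PP(V)$. Its composition with $b\mapsto Z_b$ is the embedding $\kappa$.
\end{proof}

\begin{proposition}\label{reduced}
Let $f$ be non-degenerate with $VPS(f,6)$ smooth. The general $\Gamma\in VPS(f,6)$ is reduced, except if $\operatorname{char}k=2$ and $f$ is equivalent to the Klein quartic. In that case $f$ is not a sum of six fourth powers.
\end{proposition}

\begin{proof}
View $C=\Cat(f)^{-1}\in T_2\otimes T_2$ as a symmetric form $C(b,b')$ of bidegree $(2,2)$. Let $\Gamma$ be apolar and $b\in\Gamma$. After trivializing $\cO_\Gamma(1)$ we have $T_2=H^0(\cO_\Gamma)$, and $\Cat(f)$ is a non-degenerate pairing $(g,h)\mapsto\phi(gh)$ on this algebra. Let $s$ be the element with $\phi(sg)=g(b)$ for all $g$. It is annihilated by the maximal ideal of $b$, and $s(b)=C(b,b)$. So $\Gamma$ is reduced at $b$ if $C(b,b)\ne0$. If the quartic $C(b,b)$ is non-zero, the non-reduced $\Gamma$ therefore lie on a 1-parameter family of conics $Z_b$, and we are done.

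Suppose that $C(b,b)$ vanishes identically and $\operatorname{char}k\ne2$. Then $C$ is a quadric containing the Veronese surface. So it is a combination of the $2\times2$ minors of the generic symmetric matrix $(m_{ij})$, and in suitable coordinates
$$C=\sum_{i<j}c_{ij}(m_{ii}m_{jj}-m_{ij}^2).$$
As $C$ is non-degenerate, we can scale all $c_{ij}$ to 2. The inverse matrix then has the entry $\frac12$ at $(t_1^2,t_2^2)$ and $-\frac12$ at $(t_1t_2,t_1t_2)$. Both should equal $f(t_1^2t_2^2)$, a contradiction.

Let $\operatorname{char}k=2$. Then $C(b,b)$ is the sum of the diagonal entries of $C$ times the squares of the six monomials. It vanishes identically iff $C$, or equivalently $\Cat(f)$, is alternating. In that case $f(x^2yz)=\det(\theta x,y,z)$ for a Frobenius-linear map $\theta\colon N\to N$, which is bijective because $f$ is non-degenerate. By Lang's theorem $N$ has a basis fixed by $\theta$. Every quartic monomial is divisible by a square, so in this basis $f$ is determined up to a scalar. Thus there is at most one such $f$ up to equivalence, and the Klein quartic is one. Finally, the catalecticant of a non-degenerate sum of six powers is diagonalizable, hence not alternating.
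\end{proof}

For conics $c_1,c_2,c_3$, written as symmetric matrices over a field of characteristic 0, let $\tau(c_1,c_2,c_3)$ be the coefficient of $x_1x_2x_3$ in $\det(\sum x_ic_i)$. Write $\tau_{ijl}=\tau(c_i,c_j,c_l)$, let $c^\#$ be the adjugate of $c$, and put
$$\Phi(c_1,c_2,c_3)=\tau_{123}^2-\tau_{112}\tau_{233}-\tau_{113}\tau_{223}-\tau_{122}\tau_{133}+4\tau(c_1^\#,c_2^\#,c_3^\#).$$
This is symmetric, and quadratic in each argument. So
$$P\Bigl(\sum\mu_i\,c_i\otimes c_i\Bigr)=\sum_{i,j,l}\mu_i\mu_j\mu_l\,\Phi(c_i,c_j,c_l)$$
defines a cubic form on the symmetric tensors in $T_2\otimes T_2$. If $f$ is a general sum of five powers, then $\Cat(f)^\#=c\otimes c$ with $c$ a smooth conic, and $P(c\otimes c)=-48(\det c)^2\ne0$.

\begin{definition}\label{I15}
$I_{15}(f)$ is the primitive integral polynomial proportional to $P(\Cat(f)^\#)$.
\end{definition}

\begin{proposition}\label{deg15}
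For non-degenerate $\eta$ in any characteristic, $\Delta(\eta)=0$ iff $I_{15}(f_\eta)=0$. Hence $\cM_a\cong\cM_b$.
\end{proposition}

\begin{proof}
Both conditions define divisors in the scheme of non-degenerate quartics over $\ZZ$. Neither contains a fibre over $\Spec\ZZ$, by Example \ref{klein} and by primitivity. So it suffices to work over $\CC$.

Let $\kappa(b)\in V$ be the vector of pfaffians. The expression $\eta_{b''}(\kappa(b),\kappa(b'))$ vanishes for $b''\in\langle b,b'\rangle$. So it equals $\det(b,b',b'')\,C_\eta(b,b')$, where $C_\eta$ is symmetric of bidegree $(2,2)$, has degree 7 in $\eta$, and is non-zero since $\kappa$ spans. Let $\eta$ be general and let $\Gamma_U=\{b_1,\ldots,b_6\}$ be reduced. In the basis $b_i^{[2]}$ of $T_2^*$ the form $C_\eta$ is diagonal, because the $\kappa(b_i)$ lie in $U$. So is $\Cat(f_\eta)^{-1}$. By Propositions \ref{conics} and \ref{reduced} a general $b$ lies on such a $\Gamma_U$. Hence $\Cat(f_\eta)\circ C_\eta$ has the general $b^{[2]}$ as an eigenvector, and is a scalar. By continuity $C_\eta$ is proportional to $\Cat(f_\eta)^{-1}$ for all non-degenerate $\eta$. In particular $P(C_\eta)$ is a non-zero polynomial of degree 21. As $\Delta$ is irreducible of degree 21, it remains to see that $P(C_\eta)=0$ for a general $\eta$ with $\Delta(\eta)=0$.

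For a fixed injection $u\colon B\to V$ with image $U$, the conditions (\ref{sing}) on $\eta$ are linear. They say that $U$ is isotropic and that $(b,b')\mapsto\psi(b)u(b')\in U^\perp$ is symmetric. A general web of conics is spanned by four squares. So for a general solution this map is $(m_i(b)m_i(b'))_{i=1,\ldots,4}$, with four general lines $m_i$. Then $\Gamma_U$ consists of the six points $m_i=m_j=0$, and
$$C_\eta=\sum_{i<j}\mu_{ij}\,m_im_j\otimes m_im_j.$$
We check that $\Phi$ vanishes on every triple of the conics $m_im_j$. Note that $(mm')^\#=-\frac14(m\times m')^2$. If $c_1=c_2$, then $\Phi=\tau_{113}^2-\tau_{113}^2=0$. Three distinct conics can be ordered so that $c_2$ shares a line with $c_1$ and with $c_3$. Then $\tau_{112}=\tau_{122}=\tau_{223}=0$. If all three share a line, the two remaining terms vanish as well. Otherwise $(c_1,c_2,c_3)=(mm',m'm'',m''m''')$. With $d=\det(m,m',m'')\det(m',m'',m''')$ we get $\tau_{123}=d/4$ and $\tau(c_1^\#,c_2^\#,c_3^\#)=-d^2/64$. Again $\Phi=0$.
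\end{proof}

The reduced apolar schemes of a non-degenerate $f$ are exactly its presentations as a sum of six powers. So Theorem \ref{hexagons} is now proved, and so is the last sentence of Theorem \ref{main}.

We next use two results from the literature.
\begin{itemize}
\item[(A)] Every prime Fano 3-fold of genus 12 over $k$ is isomorphic to some $\GG(\eta)$; see \cite[Theorem 1.1]{BKM} and \cite[Theorem 1.2]{KaT}.
\item[(B)] On a smooth Fano 3-fold, $H^j(\Omega^i\otimes L^{-1})=0$ for $L$ ample and $i+j<3$. In positive characteristic this is \cite[Theorem B]{KwT}.
\end{itemize}
By (B) a numerically trivial line bundle has $h^0=\chi=1$, and so is trivial. Hence a 3-fold of Mukai type is a prime Fano 3-fold of genus 12. The stack $\cM_{Fano}$ is algebraic, since its objects are polarized by $-K$. It is smooth over $\ZZ$, since $H^2(T_X)=H^1(\Omega^1\otimes\omega_X)^*=0$ by (B).

\begin{theorem}\label{bF}
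The morphism $\cM_b\to\cM_{Fano}$, $f\mapsto VPS(f,6)$, is an isomorphism.
\end{theorem}

\begin{proof}
It is surjective by (A) and Corollary \ref{sharpA}. Let $g\colon VPS(f,6)\to VPS(f',6)$ be an isomorphism over $k$. It preserves $H=-K$, so it induces an isomorphism $\bar g\colon\PP(B)\to\PP(B')$ of the reduced Hilbert schemes of conics. The universal conic over $\PP(B)$ is the universal apolar scheme. So $\bar g$ maps each $\Gamma$ to $g(\Gamma)$. The spaces $J_3=U^\perp$ span $I_3$, as $\cU$ contains no constant vector, and $I_3N=\ker f$. Hence $\bar g$ carries $f$ to a multiple of $f'$, and it induces $g$. Any projectivity with these properties acts on the conics as $g$ does, so it equals $\bar g$. This is full faithfulness on $k$-points.

Let $X\to Y$ be a family in $\cM_{Fano}$. By Proposition \ref{conics}, applied to the universal family over $R_b$, an $S$-point of $\cM_b\times_{\cM_{Fano}}Y$ gives a flat closed subscheme $\PP(B)\subset\Hilb_{2t+1}(X_S/S)$ together with a quartic. These two data determine the point up to unique isomorphism, because the universal conic recovers the map $X_S\to VPS(f,6)$. So the fibre product has a monomorphism to a Severi--Brauer scheme over an open part of a Hilbert scheme. Our morphism is therefore representable and separated, and Lemma \ref{ZMT} applies.
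\end{proof}

\section{Nets of quadrics and twisted cubics}

\begin{lemma}\label{salmon}
Suppose $\Sal(q)\ne0$.
\begin{enumerate}
\item $\dim q(wW)\ge2$ for all $0\neq w\in W$. So no three independent quadrics of $V_q$ have a common factor.
\item The quadrics in $V_q$ define a closed embedding $\PP(W^*)\to\PP(V_q^*)$.
\item $S_q=\{\det q_n=0\}\subset\PP(M^*)$ is a quartic curve. The set $\Sigma\subset\PP(W)$ of those $w$ with $q(wW)\ne M$ has dimension $\le1$.
\item There are $w,w'\in W$ with $q(ww')=0$ and $q(wW)=q(w'W)=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise a pencil of the net descends to $W/w$, where it has a singular member. (2) If $V_q$ does not restrict onto the quadrics on some line, then some $q_n$ factors through a 2-dimensional quotient of $W$.

(3) If all $q_n$ had rank 3, there would be an exact sequence
$$0\to\cO(-d)\to W\otimes\cO\to W^*\otimes\cO(1)\to\cO(d+1)\to0$$
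on $\PP(M^*)$, giving $2d=3$. The set $\Sigma$ is the image of $S_q$ under $n\mapsto\ker q_n$.

(4) For $w'\in\Sigma$ the space $R_{w'}=\{r\mid q(w'r)=0\}$ has dimension 2. Choose $w$ outside $\Sigma$ and outside all these lines, and let $w'$ span the kernel of $q(w\,\cdot)$.
\end{proof}

Let $D\subset\GG(3,S_2W)$ be the subscheme over $\ZZ$ where $U\otimes W\to S_3W$ has rank $\le10$. Let $D^\circ$ be the open part where $U$ has no common factor. For $U=\langle u_1,u_2,u_3\rangle\in D^\circ$ take two independent linear syzygies $r,s\in W^3$. If $r\times s=0$, both are multiples of one constant vector, which contradicts the independence of the $u_i$. So $r\times s$ is a non-zero constant multiple of $(u_1,u_2,u_3)$. By Hilbert--Burch, $U$ defines an arithmetically Cohen--Macaulay twisted cubic, and $r,s$ generate all syzygies.

Thus on $D^\circ$ the linear syzygies form a rank 2 subbundle $\cE\subset\cU\otimes W$. Hilbert--Burch holds in families, so there is an isomorphism $\det\cE\cong\det\cU$ under which the minors give the inclusion $\cU\subset S_2W\otimes\cO$. It follows that $(r,s)\mapsto\langle r\times s\rangle$ makes an open part of $W^6$ a torsor over $D^\circ$ under $(GL_2\times GL_3)/\GG_m$. So $D^\circ$ is irreducible and smooth of relative dimension 12. The scheme $\mathbf H$ of the introduction is its closure. If $\Sal(q)\neq0$, then $H(q)\subset D^\circ$ by Lemma \ref{salmon}(1).

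\begin{proposition}\label{smoothC}
The schemes $H(q)\subset\GG(3,V_q)$ form a smooth proper family of 3-folds of Mukai type over $R_c$.
\end{proposition}

\begin{proof}
On the torsor, $H(q)$ is given by nine equations. A non-trivial combination of them reads
$$q_{n_1}(r_2s_3-r_3s_2)+q_{n_2}(r_3s_1-r_1s_3)+q_{n_3}(r_1s_2-r_2s_1).$$
Its differential vanishes iff $q_{n_i}(r_j\,\cdot)=q_{n_j}(r_i\,\cdot)$ and $q_{n_i}(s_j\,\cdot)=q_{n_j}(s_i\,\cdot)$ for all $i,j$. If the $n_i$ are a basis, then $r$ lies in the kernel of $[q]$, contradicting $\Tp(q)\ne0$. Otherwise a change of basis of $U$ leads to one of two cases. If $n_3=0$ and $n_1,n_2$ are independent, then $r_3=s_3=0$ by Lemma \ref{salmon}(1), and two minors vanish. If $n_2=n_3=0$, then $r_2,r_3,s_2,s_3$ lie in $\ker q_{n_1}$, which has dimension $\le1$, and the minors have a common factor.

So the nine differentials are independent, and the family is smooth of relative dimension 3. For general $q$ in characteristic 0, $H(q)$ is the 3-fold $\GG(\eta)$ of a general net on $V_q$, by \cite[5.1, 6.4]{Sch}. Hence all fibres are of Mukai type.
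\end{proof}

The inclusion $\cE\subset\cU\otimes W$ gives maps $\alpha_p\colon\cE\to\cU$ for $p\in W^*$. Any $\alpha\colon\cE\to\cU$ gives a section $s_\alpha=\Lambda^2\alpha$ of $\Lambda^2\cU\otimes\det\cE^{-1}=\cU^*$. For $\alpha=\alpha_p$ this section is the evaluation of quadrics at $p$. The following proposition replaces the vanishing theorems which one would use in characteristic 0.

\begin{proposition}\label{homs}
Let $q$ be admissible and $X=H(q)$. Every non-zero $\alpha\colon\cE\to\cU$ is an isomorphism onto the kernel of $s_\alpha\colon\cU\to\cO_X$. Moreover
$$\Hom(\cE,\cU)=W^*\quad\hbox{and}\quad H^0(\cU^*)=V_q^*.$$
\end{proposition}

\begin{proof}
A rank 1 subsheaf of $\cE$ embeds into $\cU$, so it has degree $\le-1=\deg\cE$. Thus $\cE$ is stable, and its rank 1 quotients have degree $\ge0$. By Lemma \ref{stable}(1) a non-zero $\alpha$ is injective, and the saturation $\ker s_\alpha$ of its image has degree $\le-1$. So $\cE\to\ker s_\alpha$ is an isomorphism in codimension 1, and hence everywhere.

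The map $p\mapsto\alpha_p$ is injective. Indeed, if $\alpha_p=0$ with $p\neq0$, every $U\in X$ lies in $V_q\cap S_2(\ker p)$. This space has dimension 3, because a form vanishing on a hyperplane has rank $\le2$. So $X$ would be a point.

The quadratic map $\alpha\mapsto s_\alpha$ extends to a linear map $\sigma$ on symmetric tensors, with $\sigma(\alpha\otimes\alpha)=s_\alpha$. We claim that $\sigma(t)\ne0$ if $t$ has rank 1 or 2. For rank 1 we have seen this. Let $t\in L\otimes L$ have rank 2, where $L\subset\Hom(\cE,\cU)$ has dimension 2, and suppose $\sigma(t)=0$. Over $k(X)$ the pencil $L$ is a $3\times2$ matrix of linear forms in two variables. Its minors lie in the pencil of binary quadrics $t^\perp\subset S_2L^*$, which has no base point. If they span this pencil, they are coprime, and then they are linearly independent by Hilbert--Burch, which is absurd. So all $s_\alpha$ with $\alpha\in L$ are proportional over $k(X)$. Then all non-zero $\alpha\in L$ have the same image. This contradicts the simplicity of $\cE$, and proves the claim.

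The symmetric tensors of rank $\le2$ on an $n$-dimensional space form a cone of dimension $2n-1$. With Lemma \ref{stable}(2) we obtain
$$2\dim\Hom(\cE,\cU)-1\le\operatorname{rank}\sigma\le h^0(\cU^*)\le7.$$
So $\Hom(\cE,\cU)=W^*$, and $\sigma$ is surjective of rank 7. It factors through $V_q^*$, which gives the last equality.
\end{proof}

Following \cite[\S5]{Sch}, consider the algebra $A^q=k\oplus W\oplus M$ with multiplication $q$ as a module over $SW$. The product in its Koszul homology is a map
$$\eta_q\colon\Lambda^2V_q=\Lambda^2\Tor_1(A^q,k)_2\longrightarrow N_q:=\Tor_2(A^q,k)_4.$$

\begin{theorem}\label{ca}
For admissible $q$ we have $\dim N_q=3$, the net $\eta_q$ is admissible, and $H(q)=\GG(\eta_q)$.
\end{theorem}

\begin{proof}
$N_q$ is the cokernel at the right end of the complex
$$0\to\Lambda^4W\to\Lambda^3W\otimes W\to\Lambda^2W\otimes M.$$
The terms have dimensions $1,16,18$, and the first map is injective. So $\dim N_q\ge3$.

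Next we show that $\eta_q$ is surjective. Take $w,w'$ as in Lemma \ref{salmon}(4), and compute in $A^q$. Since $M=wW$, the space $\Lambda^2W\otimes M$ is spanned by elements $x\wedge y\otimes wz$. Subtracting the boundaries of the $w\wedge x\wedge y\otimes z$, we represent any class by $w\wedge\xi$ with $\xi\in W\otimes M$. Since $M=w'W$, we have $\xi=w'\zeta$ with $\zeta\in W\otimes A^q_1$. The boundary of $\zeta$ is $xw\in M$ for some $x\in W$. Then $w\otimes w'$ and $\zeta-x\otimes w$ are cycles, and their product is $w\wedge\xi$.

For $U\in H(q)$ the algebra $A^q$ is a quotient of $SW/(U)$, whose $\Tor_2$ vanishes in degree 4. So $U$ is isotropic for $\eta_q$. By Proposition \ref{homs} and Lemma \ref{stable}(3), all non-zero forms in $N_q^*\subset\Lambda^2V_q^*$ have rank 6. The forms of smaller rank have codimension 3. Hence $\dim N_q=3$ and $\eta_q$ is non-degenerate. By Proposition \ref{smoothA}, $\GG(\eta_q)$ is Cohen--Macaulay of pure dimension 3 and degree 22. It contains $H(q)$, which has the same degree. So the two are equal, and $\Delta(\eta_q)\ne0$.
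\end{proof}

The $N_q$ are the fibres of a cokernel of constant rank on a reduced scheme, so they form a vector bundle. We obtain a morphism $\cM_c\to\cM_a$ over $\cM_{Fano}$.

\begin{theorem}\label{cF}
The morphism $\cM_c\to\cM_a$, $q\mapsto\eta_q$, is an isomorphism.
\end{theorem}

\begin{proof}
We first show that it is an open immersion. Let $q,q'$ be admissible nets over $k$ on $W,W'$, with an equivalence between $\eta_q$ and $\eta_{q'}$. Use it to identify $V_q=V_{q'}=V$ and $H(q)=H(q')=X$. We have two bundles $\cE,\cE'$ on $X$, and two 3-folds
$$\PP(W^*),\ \PP(W'^*)\subset\PP(V^*)=\PP^6.$$
They meet. So up to a scalar some non-zero section of $\cU^*$ is both $s_{\alpha_p}$ and $s_{\alpha'_{p'}}$. By Proposition \ref{homs} its kernel is isomorphic to $\cE$ and to $\cE'$. Therefore
$$W^*=\Hom(\cE,\cU)\cong\Hom(\cE',\cU)=W'^*,$$
and the two quadratic maps to $V^*$ agree up to a scalar. So the given equivalence comes from an equivalence of $q$ and $q'$. The latter is unique, because $\PP(W^*)\to\PP(V^*)$ is an embedding.

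In families too, $q$ is determined up to unique equivalence by the flat closed subscheme $\PP(W^*)\subset\PP(V^*)$. So every base change of our morphism to a scheme has a monomorphism to a Hilbert scheme. Hence the morphism is representable and separated. Both stacks are smooth of relative dimension 6, and Lemma \ref{ZMT} applies.

Let $R_a^\circ\subset R_a$ be the open set corresponding to the image. We claim that it is affine. The scheme $P=R_a\times_{\cM_a}R_c$ is affine, since $R_a$, $R_c$ and the diagonal of $\cM_a$ are affine. It is a torsor over $R_a^\circ$ under the reductive group scheme $G=PGL_4\times PGL_3$. So $\cO(R_a^\circ)=\cO(P)^G$. As $R_a^\circ$ is quasi-affine, it is open in $\Spec\cO(P)^G$. By Seshadri's theorem \cite[Theorem 3]{Ses} the map $P\to\Spec\cO(P)^G$ is surjective. The claim follows.

Hence $R_a\setminus R_a^\circ$ has pure codimension 1. It contains no fibre over $\Spec\ZZ$, because admissible nets of quadrics exist in every characteristic. If it is non-empty, then over $\CC$ it has a component $\{\Theta=0\}$, where $\Theta$ is an irreducible invariant of some degree $e$, different from $\Delta$ and $\Ch$. The functions $\Delta^2/\Ch$ and $\Theta^{21}/\Delta^e$ are then invariant units on $R^\circ_{a,\CC}$, multiplicatively independent modulo constants. They give two such units on $R_{c,\CC}$. But $R_{c,\CC}$ is the complement of two irreducible hypersurfaces in a projective space, and its units are the $c\,(\Sal/\Tp^5)^m$. So $R_a^\circ=R_a$.
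\end{proof}

\begin{corollary}\label{sharpC}
If $H(q)$ is a smooth 3-fold, then $q$ is admissible.
\end{corollary}

\begin{proof}
Let $R\subset\PP^{29}_\ZZ$ be the scheme of surjective $q$. The total space of the $H(q)$ is open in a projective bundle over $\mathbf H$. So it is integral of dimension $\dim R+3$. Along a smooth 3-dimensional fibre it is therefore regular, and flat over $R$. By properness the $q$ with such a fibre form an open set $R'\supset R_c$, carrying a smooth family of 3-folds of Mukai type. The unit $\Delta^2/\Ch$ on $\cM_a\cong\cM_{Fano}$ pulls back to a non-constant unit on $R'_\CC$. This is $c\,(\Sal/\Tp^5)^m$ with $m\ne0$. So $R'$ meets neither $\{\Sal=0\}$ nor $\{\Tp=0\}$ in characteristic 0. Both divisors are flat over $\ZZ$ and $R'$ is open, so $R'=R_c$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Lines and the Scorza map}

For general $X$ in characteristic 0 the next result is due to Mukai \cite{Muk1} and Schreyer \cite[Theorem 6.1]{Sch}. We follow Schreyer's description of the lines.

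\begin{theorem}\label{lines}
Let $q$ be admissible, in any characteristic. The Hilbert scheme $\cL$ of lines on $X=H(q)$ is a quartic curve in $\PP(N_q)$. There is a linear isomorphism $\PP(M^*)\to\PP(N_q)$ which maps the scheme $S_q$ onto $\cL$.
\end{theorem}

\begin{proof}
Write $\eta\colon\Lambda^2V\to N$ for $\eta_q$. A family of lines is a flag of subbundles $V_2\subset V_4\subset V$ with $\eta(V_2,V_4)=0$. No 4-space is isotropic, since $X$ contains no $\PP^3$. So $\Lambda^2(V_4/V_2)\to N$ defines a point $a\in\PP(N)$. For $b\in a^\perp$ the map $\eta_b\colon V_4\to V_4^\perp$ is surjective, and its kernel is $\kappa(b)$. By Lemma \ref{kappa}, $V_4$ is the span $V_4(a)$ of the twisted cubic $\kappa(\PP(a^\perp))$. The subbundle $V_2$ is the radical of $\eta$ on $V_4$.

Conversely the $V_4(a)=S_3(N/a)^*$ form a bundle of degree $-6$ on $\PP(N)$. They are isotropic for all $b\in a^\perp$, because $\eta_b(\kappa(b'),\kappa(b''))=0$ for $b\in\langle b',b''\rangle$. So $\eta$ induces a nowhere vanishing form $\Lambda^2V_4\to\cO(-1)$. Its pfaffian is a section of $\cO(4)$, with zero scheme $\cL$.

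This section is non-zero. Indeed, on a line the two quadrics of $V_2$ have a common factor. Otherwise they would cut out a curve of degree 4, and each cubic of the family would be linked to one of the finitely many lines on that curve. So $V_2=wR_w$ with $w\in\Sigma$. The line is the linear space of all $U\in X$ containing $V_2$, so it is determined by $w$. Hence $\dim\cL\le1$.

On the scheme $S_q$ the forms $q_n$ have corank exactly 1. Their kernels form a line subbundle $\cW\subset W\otimes\cO$, and the cokernel is $\cW^{-1}(1)$. Taking determinants gives $\cW^2=\cO(-3)$. By Lemma \ref{salmon}(1), $q$ maps $\cW\otimes W$ onto $n^\perp=\ker(M\otimes\cO\to\cO(1))$. The kernel is $V_2=\cW\cdot\mathcal R$ with $\mathcal R\subset W\otimes\cO$ of rank 2. Here $\det V_2=\cO(-5)$ and $\det\mathcal R=\cO(-2)$. The rank 7 bundle $\mathcal R\cdot W$ has determinant $\cO(-6)$. It maps onto $M\otimes\cO$, since no $q_n$ has a 2-dimensional kernel. Let $V_4$ be the kernel of this map.

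Elements of $V_2$ and $V_4$ are represented by Koszul cycles in $\mathcal R\otimes\cW$ and $W\otimes\mathcal R$. Their products vanish, as $q(\cW\mathcal R)=0$. So we have a morphism $S_q\to\cL$. It is a closed embedding, because $(w,R)\mapsto wR$ embeds $\PP(W)\times\GG(2,W)$ into $\GG(2,S_2W)$, and $\cW$ determines $n^\perp$. Since $\det(V_4/V_2)=\cO(-1)$, the composition $S_q\to\PP(N)$ is given by three linear forms. They are independent, as $S_q$ does not embed into a line. So the image is a quartic contained in the quartic $\cL$, and the two coincide.
\end{proof}

In characteristic 0, Scorza's map sends a general quartic $f$ to its covariant quartic $S_f$, defined by the Aronhold invariant of the polar cubics, together with an even theta characteristic \cite{DK}. A net $q$ with $\det q\not\equiv0$ defines the theta characteristic $\vartheta_q=\operatorname{coker}(W\otimes\cO(-2)\to W^*\otimes\cO(-1))$ on $S_q$. It is invertible iff $\Sal(q)\ne0$.

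\begin{corollary}
In characteristic 0, Scorza's birational map extends to an isomorphism $\cM_b\to\cM_c$. Its image consists of the nets with invertible theta characteristic and non-zero Toeplitz invariant. For every admissible $f$ the discriminant of the corresponding net is projectively equivalent to $S_f$, also when this curve is singular or non-reduced.
\end{corollary}

\begin{proof}
By \cite[Corollary 6.3]{Sch} our isomorphism $\cM_c\to\cM_b$ is generically inverse to Scorza's map. For general $f$ we have $\cL=S_f$ in $\PP(N)$, by the proof of \cite[Theorem 6.1]{Sch}. The covariant of a non-degenerate quartic is non-zero \cite[6.6.3]{DK}. So $\cL$ and $S_f$ define two morphisms from $R_b$ to the space of quartic curves which agree generically, and hence everywhere.
\end{proof}

\section{Fields of definition}

Let $X$ be a prime Fano 3-fold of genus 12 over any field $K$. By Theorem \ref{main} it defines $K$-points of $\cM_a$ and $\cM_c$. The first consists of twisted forms of $\PP(V)$ and $\PP(N)$, with classes $\gamma_7,\gamma_3\in\Br K$, and a rational point of the associated form of $\PP(\Lambda^2V^*\otimes N)$. So $\gamma_3=2\gamma_7$. As $7\gamma_7=3\gamma_3=0$, both classes vanish. Thus $\eta$ and $f_\eta$ are defined over $K$.

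In the same way the form of $\PP(M)$ is split, and the form of $\PP(W^*)$ has a class $\beta(X)$ with $2\beta(X)=0$. By Theorem \ref{main}, $X\cong H(q)$ for a net $q$ over $K$ iff $\beta(X)=0$. So Theorem \ref{fields} follows from:

\begin{theorem}
$\beta(X)=[C_0(Q_\eta)]$ in $\Br K$.
\end{theorem}

\begin{proof}
Both classes come from Azumaya algebras on the scheme of all admissible $\eta$ over $\ZZ$. This scheme is regular and integral, so its Brauer group injects into that of its function field. We may therefore assume that $K$ is this function field, of characteristic 0. Write $\bar X=X_{\bar K}$. The map $\Br K\to\Br X\subset\Br K(X)$ is injective, because $\Pic\bar X$ is generated by the canonical class. We shall compare two conic bundles on $X$.

The bundle $\cU$ is defined over $K$, and $\cE\subset\cU\otimes W$. So $\PP(\cE)$ descends to a smooth conic bundle on $X$, whose class is the pull back of $\beta(X)$. On the other hand $\Hom(B,\cU)$ is a totally isotropic subbundle of rank 9 for $Q_\eta$. So
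$$\cT=\Hom(B,\cU)^\perp/\Hom(B,\cU)\subset\Hom(B,V/\cU)$$
is a non-degenerate quadratic bundle of rank 3. Over $K(X)$ the form $Q_\eta$ is the sum of $\cT$ and a hyperbolic form. Hence the conic bundle of $\cT$ has class $[C_0(Q_\eta)]$.

Since $\bar X$ is rational, this second conic bundle is $\PP(\cE')$ over $\bar X$, for a rank 2 bundle $\cE'$ of degree $0$ or $-1$. Then $\cT\cong S_2\cE'\otimes\det\cE'^{-1}$. We compute Chern classes. Models (a) and (c) give two expressions for the class of the tangent bundle,
$$7\,\cU^*-\cU^*\otimes\cU-3\Lambda^2\cU^*\quad\hbox{and}\quad 4\,\cE^*\otimes\cU-\cE^*\otimes\cE-\cU^*\otimes\cU+\cO-3\,\cU^*.$$
With $c_2(X)\cdot H=24$ they yield $c_2(\cU)\cdot H=10$ and $c_2(\cE)\cdot H=7$. The class of $\cT$ is $21\cO-3\,\cU-3\,\cU^*$, so
$$(4c_2(\cE')-c_1(\cE')^2)\cdot H=c_2(\cT)\cdot H=6.$$
This forces $\deg\cE'=-1$ and $c_2(\cE')\cdot H=7$.

The bundle $\cU^\perp\subset V^*\otimes\cO$ has degree $-1$, and it contains no constant vector by Proposition \ref{homs}. As in Lemma \ref{stable}(1) it is stable, and so is its dual $V/\cU$, of slope $1/4$. A non-zero section of $\cE'$ would give $\cO(1)\subset\cT$, hence $\cO(1)\subset V/\cU$. So $\cE'$ is stable. By \cite[Theorem 3.2]{BF} a complex prime Fano 3-fold of genus 12 carries only one stable rank 2 bundle with $c_1=H$ and $c_2\cdot H=7$. Applied to the duals, this gives $\cE'\cong\cE$.

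So the two conic bundles are isomorphic over $\bar X$. The isomorphism is unique, because $\cE$ is simple and $\Pic\bar X$ has no torsion. Hence it descends to $K$.
\end{proof}

\begin{remarks}
1) The least degree of an extension of $K$ over which model (c) exists is the index of $C_0(Q_\eta)$, which is 1, 2 or 4. Over a finite field all three models exist.

2) Over an infinite field every Severi--Brauer 3-fold whose class is killed by 2 occurs. Indeed $\cO(2)$ descends to it, and the rational points of $\GG(7,H^0(\cO(2)))$ are dense, so one of them is admissible.

3) Over $\RR$, model (c) exists iff the signature of $Q_\eta$ is $\equiv\pm1$ modulo 8. This decides the question for every real quartic. In \cite[Example 6.7]{Sch} non-existence was shown for the quartics near $(x^2+y^2+z^2)^2$.
\end{remarks}

\end{document}
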